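\documentclass[conference]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\QT}{\widetilde{\mathcal{Q}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mk}{\leftrightarrow}

\begin{document}

\title{Empirical Coordination with Two-Sided State Information: A Proof without a Codebook}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encoder and a decoder are empirically coordinated when the frequencies of their observations and actions approach a target distribution. Le Treust gave achievability and converse conditions for non-causal coding with two-sided state information and correlated source and state. We give a short and self-contained proof of this theorem. For achievability, we start from an optimal code and let both terminals deviate towards one auxiliary sequence. No deviation can be profitable, and the sum of these inequalities shows that the optimal code has a small error probability. The argument uses the union bound and the law of large numbers, and no codebook, covering, packing or matching lemma. The information-theoretic converse follows from one choice of auxiliary random variables, which shows that its hypothesis is never met.
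\end{abstract}

\section{Introduction}\label{sec:Intro}

In a decentralized network, a transmitted signal both carries information and counts as an action of its sender. The performance of the network then depends on how often each combination of source symbols, signals and decisions occurs. Empirical coordination asks which of these joint frequencies a code can produce.

This question was studied in \cite{GHN} for repeated games, in \cite{CPC} for noiseless links, and in \cite{CS} for a noisy channel. Le Treust \cite{LT} considered the model of Fig.~\ref{fig:Model}, with state information at both terminals. The main result \cite[Theorem III.1]{LT} gives necessary conditions and a sufficient condition for non-causal encoding and decoding. Its direct part rests on hybrid coding, with the covering and packing lemmas. Since the selected index depends on the codebook, the complete analysis in \cite{MLK} requires one more lemma. Other approaches have been developed in \cite{CLLB} with random binning for strong coordination and, for related coding problems, in \cite{YAG}, \cite{SCP} with likelihood coders and in \cite{EF} with pairwise error probabilities. The shortest route known to us is the Poisson matching lemma of Li and Anantharam \cite{LA}, which Liu and Li \cite{LL} applied to a class of networks containing the present model.

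All these methods build a random code and analyze its errors. In this paper, we take an optimal code, about which nothing is known, and use only the fact that it cannot be improved. We obtain the three parts of \cite[Theorem III.1]{LT}, together with its bound on the supports.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\node[draw,circle,inner sep=1.5pt] (P) at (0,0) {$\PP_{\mathsf{usz}}$};
\node[draw,minimum size=7mm] (f) at (2,0) {$f$};
\node[draw,circle] (T) at (4,0) {$\mc{T}$};
\node[draw,minimum size=7mm] (g) at (6,0) {$g$};
\draw[->] (P) -- node[above] {$U^n$} (f);
\draw[->] (f) -- node[above] {$X^n$} (T);
\draw[->] (T) -- node[above] {$Y^n$} (g);
\draw[->] (g) -- node[above] {$V^n$} (7.3,0);
\draw[->] (P) -- (0,-0.85) -- (4,-0.85) -- (T);
\draw[->] (2,-0.85) -- (f);
\draw[->] (P) -- (0,0.85) -- (6,0.85) -- (g);
\node at (1,-0.62) {$S^n$};
\node at (1,1.08) {$Z^n$};
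\end{tikzpicture}
\caption{The encoder $f$ observes $A^n=(U^n,S^n)$ and the decoder $g$ observes $B^n=(Y^n,Z^n)$.}\label{fig:Model}
\end{figure}

Sec.~\ref{sec:Model} recalls the model. Sec.~\ref{sec:Results} states the theorem and the lemma behind it, and compares the proof with earlier ones. Sec.~\ref{sec:Cases} lists three particular cases and Sec.~\ref{sec:Conclusion} concludes. The complete proof of the theorem is in App.~\ref{app:Lemma}--\ref{app:Support}, and two extensions are in App.~\ref{app:Remark}.

\section{System Model}\label{sec:Model}

The source $U$, the channel state $S$ and the state information $Z$ of the decoder are drawn i.i.d.\ from $\PP_{\mathsf{usz}}$. The channel $\mc{T}(y|x,s)$ is memoryless, and the output of the decoder is $V$. The alphabets are finite (see Remark~\ref{rem:Ext} for the countable case), and
\[
N=|\mc{U}\times\mc{S}\times\mc{Z}\times\mc{X}\times\mc{Y}\times\mc{V}|.
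\]
We write $\|\cdot\|_{\mathsf{tv}}$ for half the $\ell_1$ norm, $\mathbf{1}\{\cdot\}$ for an indicator, and $Y\mk X\mk U$ for a Markov chain. Logarithms are in base $2$. A conditional distribution given a value of probability zero is an arbitrary fixed probability distribution.

\begin{definition}
A non-causal code $c$ of length $n$ is a pair of maps $f:\mc{U}^n\times\mc{S}^n\to\mc{X}^n$ and $g:\mc{Y}^n\times\mc{Z}^n\to\mc{V}^n$. Its empirical distribution $Q^n$ gives to each $(u,s,z,x,y,v)$ the fraction of the indices $i$ at which $(U_i,S_i,Z_i,X_i,Y_i,V_i)$ takes this value.
\end{definition}

\begin{definition}
A target distribution $\QQ(u,s,z,x,y,v)$ is achievable if, for every $\varepsilon>0$ and every large enough $n$, some code $c$ of length $n$ has
\begin{equation}\label{eq:Error}
\PP_{\mathsf{e}}(c)=\Pr\big(\|Q^n-\QQ\|_{\mathsf{tv}}\geq\varepsilon\big)\leq\varepsilon .
\end{equation}
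\end{definition}

As in \cite{LT}, we group the observations of the two terminals into $A=(U,S)$ and $B=(Y,Z)$. Let
\begin{equation}\label{eq:Kernel}
\PP(a)=\PP_{\mathsf{us}}(u,s),\quad \mc{K}(b|a,x)=\PP_{\mathsf{z|us}}(z|u,s)\,\mc{T}(y|x,s).
\end{equation}
The encoder does not observe $Z^n$. Hence, under every code, $A^n$ has law $\PP^{\otimes n}$, and $B^n$ has law $\mc{K}^{\otimes n}$ given $(A^n,X^n)$.

\section{Achievability and Converse Results}\label{sec:Results}

Consider a target distribution of the form
\begin{equation}\label{eq:Target}
\PP_{\mathsf{usz}}(u,s,z)\,\QQ(x|u,s)\,\mc{T}(y|x,s)\,\QQ(v|u,s,z,x,y).
\end{equation}
Let $\Q$ be the set of its extensions $\QT$ by two auxiliary random variables $(W_1,W_2)$ such that
\begin{equation}\label{eq:Chains}
\begin{cases}
Y\mk(X,S)\mk(U,Z,W_1,W_2),\\
Z\mk(U,S)\mk(X,Y,W_1,W_2),\\
V\mk(Y,Z,W_1,W_2)\mk(U,S,X).
\end{cases}
\end{equation}
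Put $W=(W_1,W_2)$. By the chain rule in the order $A$, $(W,X)$, $Z$, $Y$, $V$, an extension satisfies \eqref{eq:Chains} if and only if
\begin{equation}\label{eq:Factor}
\QT=\PP(a)\,\QT(w,x|a)\,\mc{K}(b|a,x)\,\QT(v|b,w).
\end{equation}

\begin{theorem}[Non-Causal Coding \cite{LT}]\label{theo:Main}\hfill

1) Every achievable $\QQ$ has the form \eqref{eq:Target}. That is, $\QQ(u,s,z)=\PP_{\mathsf{usz}}(u,s,z)$, $\QQ(y|x,s)=\mc{T}(y|x,s)$, and
\[
Y\mk(X,S)\mk(U,Z),\qquad Z\mk(U,S)\mk(X,Y).
\]

2) A target of the form \eqref{eq:Target} is achievable if
\begin{equation}\label{eq:Inner}
\max_{\QT\in\Q}\Big(I(W_1,W_2;Y,Z)-I(W_1,W_2;U,S)\Big)>0.
\end{equation}

3) A target of the form \eqref{eq:Target} is not achievable if
\begin{equation}\label{eq:Outer}
\max_{\QT\in\Q}\Big(I(W_1;Y,Z|W_2)-I(W_2;U,S|W_1)\Big)<0.
\end{equation}
Both maxima are attained with $|\mc{W}_1|,|\mc{W}_2|\leq(N+1)(N+2)$.
\end{theorem}

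\begin{remark}
The proof shows that the maximum in \eqref{eq:Outer} equals $I(U,S,X;Y,Z)\geq0$, so part 3) excludes no target. It also shows that $|\mc{W}_1|\leq N$ and $|\mc{W}_2|=1$ suffice for both maxima.
\end{remark}

\begin{remark}\label{rem:Ext}
As noted in \cite{LT}, the code of part 2) can also carry an independent message, at any rate $\mathsf{R}$ below the maximum in \eqref{eq:Inner}. Moreover, parts 1)--3) hold for countable alphabets, with suprema over the extensions for which the differences are defined.
\end{remark}

Part 2) follows by the law of large numbers from the next lemma, which concerns a single use of an arbitrary source and channel.

\begin{lemma}[Optimal Code]\label{lem:Main}
Let $P(a)$ be a source and $K(b|a,x)$ a channel on finite sets. Let $G\subseteq\mc{A}\times\mc{X}\times\mc{B}\times\mc{V}$, and let $p$ be the largest probability of $G$ over all codes $f:\mc{A}\to\mc{X}$, $g:\mc{B}\to\mc{V}$. For every $\delta\in(0,1]$ and every distribution
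\begin{equation}\label{eq:Ideal}
q=P(a)\,q(w|a)\,q(x|a,w)\,K(b|a,x)\,q(v|b,w),
\end{equation}
we have
\begin{equation}\label{eq:OneShot}
(1+\delta)\,p\ \geq\ q\Big(G\cap\big\{q(W|A)\leq\delta\,q(W|B)\big\}\Big).
\end{equation}
\end{lemma}

The idea of the proof in App.~\ref{app:Lemma} is as follows. A value $w$ prescribes a joint behavior: $q(x|a,w)$ for the encoder and $q(v|b,w)$ for the decoder. Starting from an optimal code, the encoder switches to this behavior with probability $q(w|a)$, and the decoder with probability $\delta q(w|b)$. Summed over $w$, the successes lost in this way weigh at most the left-hand side of \eqref{eq:OneShot}. The successes gained when both terminals switch weigh at least the right-hand side. By optimality, the gain cannot exceed the loss.

Inequality \eqref{eq:OneShot} is not new. The conditional Poisson matching lemma \cite[Lemma 2]{LA} gives the sharper bound
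\[
p\geq\E_q\Big[\mathbf{1}_G\big/\big(1+q(W|A)/q(W|B)\big)\Big];
\]
see also the two-node case of \cite{LL}. On finite alphabets, that proof attaches an independent exponential variable to every $w$, and each terminal selects a weighted minimum. One must compute the law of the encoder's selection, bound the conditional probability that the two selections differ, and check that this bound survives conditioning on the channel output, which depends on the exponential variables. These three steps have no counterpart here. Since $w$ is fixed in advance, nothing is selected or decoded, and there is no competing codeword. The loss in sharpness has no effect on Theorem~\ref{theo:Main}.

Two ingredients of the proof have a history. Extracting a bound from a code that cannot be improved is the idea of Feinstein's maximal code \cite{Feinstein}, where one tries to add a message to a channel code. Comparing one shared uniform variable with two probabilities is the elementary step of correlated sampling \cite{KT}, \cite{Holenstein}, and a rescaled threshold appears in \cite{BR}. Those schemes repeat the step until a sample is accepted, whereas we use it once. We have not seen the resulting deviation argument elsewhere. The arguments for part 1) and for the supports are standard, see \cite{CPC} and \cite[App.~C]{EGK}, and are written out for completeness.

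\section{Achievability for Particular Cases}\label{sec:Cases}

The direct parts of the three cases solved in \cite[Sec.~IV]{LT} follow from part 2), with the substitutions indicated there. Their matching converses, and the causal results of \cite[Sec.~V]{LT}, are separate statements that we do not reprove.

\subsection{Perfect Channel}
With $Y=X$ and $W_1=X$, condition \eqref{eq:Inner} holds as soon as
\[
H(X)+I(W_2;Z|X)>I(X,W_2;U,S).
\]

\subsection{Lossless Decoding}
With $V=U$ and $W_2=U$, it holds as soon as
\[
I(U,W_1;Y,Z)>H(U)+I(W_1;S|U).
\]

\subsection{Independent Source and Channel}
With $(U,Z,W_2,V)$ independent of $(S,X,W_1,Y)$, it holds as soon as
\[
I(W_1;Y)+I(W_2;Z)>I(W_1;S)+I(W_2;U).
\]

\section{Conclusion}\label{sec:Conclusion}

The hybrid coding condition for empirical coordination can be read off from the optimality of the best code: under this condition, a long code whose error probability is not small admits a profitable joint deviation. The other parts of the theorem need only averaging, one choice of auxiliary random variables, and a vertex of a polytope. Whether the sufficient condition is tight in general is not addressed here.

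\appendix

\subsection{Proof of Lemma \ref{lem:Main}}\label{app:Lemma}

There are finitely many codes, so an optimal one $(f,g)$ exists. Let $P^\star$ be the law of its outcome $\omega=(a,x,b,v)$, so that $P^\star(G)=p$. Fix $w$, and give both terminals the same variable $\tau$, uniform on $[0,1]$ and independent of the source.

\begin{itemize}
\item \textit{Deviation of the encoder.} If $\tau\leq q(w|a)$, it draws $x$ from $q(\cdot|a,w)$. Otherwise it sends $f(a)$.
\item \textit{Deviation of the decoder.} If $\tau\leq\delta q(w|b)$, it draws $v$ from $q(\cdot|b,w)$. Otherwise it returns $g(b)$.
\end{itemize}
The law $P_w$ of the new outcome satisfies, for every $\omega$,
\begin{align}
P_w(\omega)\ \geq\ & P^\star(\omega)\big(1-q(w|a)-\delta q(w|b)\big)\nonumber\\
&+q(w,\omega)\,\mathbf{1}\{q(w|a)\leq\delta q(w|b)\}.\label{eq:Pointwise}
\end{align}
To see this, integrate the conditional probability of $\omega$ given $\tau$.
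\begin{itemize}
\item The values of $\tau$ above both thresholds have measure at least $1-q(w|a)-\delta q(w|b)$. For them, neither terminal deviates, and $\omega$ has probability $P^\star(\omega)$.
\item When the indicator equals $1$, the values of $\tau$ below both thresholds have measure $q(w|a)$. For them, both terminals deviate, and $\omega$ has probability $P(a)q(x|a,w)K(b|a,x)q(v|b,w)$. By \eqref{eq:Ideal}, the product is $q(w,\omega)$.
\end{itemize}

The new code is a mixture of deterministic codes, since $\tau$ and one sample for each $a$ and each $b$ can be drawn beforehand. Hence $P_w(G)\leq p=P^\star(G)$. Summing \eqref{eq:Pointwise} over $\omega\in G$ and cancelling $p$ gives
\begin{multline}\label{eq:GainLoss}
\sum_{\omega\in G}P^\star(\omega)\big(q(w|a)+\delta q(w|b)\big)\\
\geq\sum_{\omega\in G}q(w,\omega)\,\mathbf{1}\{q(w|a)\leq\delta q(w|b)\}.
\end{multline}
Since $\sum_w q(w|a)=\sum_w q(w|b)=1$, the sum of \eqref{eq:GainLoss} over $w$ is \eqref{eq:OneShot}.\hfill$\square$

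\subsection{Achievability of Theorem \ref{theo:Main}}\label{app:Ach}

Take $\QT\in\Q$ with $\Delta=I(W;B)-I(W;A)>0$, and fix $\varepsilon>0$. Apply Lemma~\ref{lem:Main} to blocks of length $n$, with
\[
P=\PP^{\otimes n},\quad K=\mc{K}^{\otimes n},\quad q=\QT^{\otimes n},\quad\delta=1/n,
\]
and $G=\{\|Q^n-\QQ\|_{\mathsf{tv}}<\varepsilon\}$. Eq.~\eqref{eq:Ideal} holds by \eqref{eq:Factor}. The second event in \eqref{eq:OneShot} reads
\begin{equation}\label{eq:LLN}
\frac1n\sum_{i=1}^n\log\frac{\QT(W_i|B_i)}{\QT(W_i|A_i)}\ \geq\ \frac{\log n}{n}.
\end{equation}
Under $q$ the letters are i.i.d. By the weak law of large numbers, $q(G)\to1$, and the left-hand side of \eqref{eq:LLN} tends in probability to $H(W|A)-H(W|B)=\Delta>0$. So the right-hand side of \eqref{eq:OneShot} tends to $1$. The optimal code therefore has $\PP_{\mathsf{e}}(c)=1-p\leq\varepsilon$ for all large $n$, which proves part~2).\hfill$\square$

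\subsection{Converse of Theorem \ref{theo:Main}}\label{app:Conv}

\textit{Part 1).} Under any code, the law $\mu$ of each $(A_i,X_i,B_i,V_i)$ satisfies the linear equations
\begin{equation}\label{eq:Linear}
\mu(a)=\PP(a),\qquad\mu(a,x,b)=\mu(a,x)\,\mc{K}(b|a,x).
\end{equation}
So does their average over $i$, which is $\E[Q^n]$. By \eqref{eq:Error},
\[
\|\E[Q^n]-\QQ\|_{\mathsf{tv}}\leq\E\|Q^n-\QQ\|_{\mathsf{tv}}\leq2\varepsilon .
\]
Letting $\varepsilon\to0$ shows that $\QQ$ satisfies \eqref{eq:Linear}. By \eqref{eq:Kernel}, this is \eqref{eq:Target}.

\textit{Part 3).} Take $W_1=(U,S,X)$ and $W_2$ constant. The first two chains in \eqref{eq:Chains} then follow from \eqref{eq:Target}, and the third is trivial. This element of $\Q$ gives the value $I(A,X;B)\geq0$ in \eqref{eq:Outer}. Thus no target, and in particular no achievable target, satisfies \eqref{eq:Outer}.\hfill$\square$

\subsection{Supports in Theorem \ref{theo:Main}}\label{app:Support}

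For every $\QT\in\Q$, the difference in \eqref{eq:Outer} is at most $I(W;B)\leq I(A,X;B)$, because \eqref{eq:Factor} gives $W\mk(A,X)\mk B$. The choice made in App.~\ref{app:Conv} is therefore optimal, and it has $|\mc{W}_1|\leq N$.

For \eqref{eq:Inner}, take $\QT\in\Q$. Keep the conditional laws $\QT(\cdot|w)$ on the support of $W$, and let the law $\lambda$ of $W$ vary in the nonempty polytope
\[
\Big\{\lambda\geq0:\ \sum_w\lambda(w)\,\QT(\cdot|w)=\QQ\Big\}.
\]
Each such $\lambda$ preserves the target and the form \eqref{eq:Factor}. The difference in \eqref{eq:Inner} equals
\[
H(B)-H(A)+\sum_w\lambda(w)\big(H(A|W\!=\!w)-H(B|W\!=\!w)\big).
\]
This is affine in $\lambda$, so it is largest at a vertex. The polytope has $N$ equality constraints, so a vertex has at most $N$ nonzero coordinates. We rename this $W$ as $W_1$ and take $W_2$ constant. The extensions with $|\mc{W}_1|=N$ and $|\mc{W}_2|=1$ that satisfy \eqref{eq:Chains} form a compact set, so the maximum is attained.\hfill$\square$

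\subsection{Proof of Remark \ref{rem:Ext}}\label{app:Remark}

\textit{Message.} Let $M$ be uniform on $\lceil2^{n\mathsf{R}}\rceil$ values and, under $q$, independent of the other variables. In App.~\ref{app:Ach}, append $M$ to each of $A^n$, $W^n$ and $V^n$, and require in $G$ that the first and last copies agree. Then $q(W|A)$ is unchanged and $q(W|B)$ is divided by $\lceil2^{n\mathsf{R}}\rceil$. The right-hand side of \eqref{eq:LLN} becomes $\mathsf{R}+o(1)$, so $p\to1$ whenever $\mathsf{R}<\Delta$.

\textit{Countable alphabets.} Now $p$ is a supremum. In App.~\ref{app:Lemma}, start from a code within $\eta$ of $p$, which adds $\eta$ to the left-hand side of \eqref{eq:GainLoss}. Sum over a finite set of values $w$, let $\eta\to0$, and then let this set increase to $\mc{W}$. This gives \eqref{eq:OneShot}. In App.~\ref{app:Ach}, the summands in \eqref{eq:LLN} have mean $\Delta\in(0,\infty]$, and $Q^n$ still converges to $\QQ$ in total variation under $q$. App.~\ref{app:Conv} is unchanged.\hfill$\square$

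\begin{thebibliography}{16}

\bibitem{GHN} O.~Gossner, P.~Hern\'andez, and A.~Neyman, ``Optimal use of communication resources,'' \emph{Econometrica}, vol.~74, no.~6, 2006.

\bibitem{CPC} P.~Cuff, H.~Permuter, and T.~Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{CS} P.~Cuff and C.~Schieler, ``Hybrid codes needed for coordination over the point-to-point channel,'' in \emph{Proc. Allerton Conf.}, 2011, arXiv:1110.0425.

\bibitem{LT} M.~Le~Treust, ``Empirical coordination with two-sided state information and correlated source and state,'' in \emph{Proc. IEEE ISIT}, 2015, arXiv:1506.04812.

\bibitem{MLK} P.~Minero, S.~H. Lim, and Y.-H. Kim, ``Hybrid coding: An interface for joint source--channel coding and network communication,'' arXiv:1306.0530, 2013.

\bibitem{CLLB} G.~Cervia, L.~Luzzi, M.~Le~Treust, and M.~R. Bloch, ``Strong coordination of signals and actions over noisy channels with two-sided state information,'' arXiv:1801.10543, 2018.

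\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{SCP} E.~C. Song, P.~Cuff, and H.~V. Poor, ``The likelihood encoder for lossy compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016.

\bibitem{EF} N.~Elkayam and M.~Feder, ``One-shot information theory via the pairwise error probability: Lossy, joint source--channel, erasure, and multiuser coding,'' arXiv:2608.15169, 2026.

\bibitem{LA} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~5, 2021, arXiv:1812.03616.

\bibitem{LL} Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.

\bibitem{Feinstein} A.~Feinstein, ``A new basic theorem of information theory,'' \emph{Trans. IRE Prof. Group Inf. Theory}, vol.~4, no.~4, 1954.

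\bibitem{KT} J.~Kleinberg and \'E.~Tardos, ``Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields,'' \emph{J. ACM}, vol.~49, no.~5, 2002.

\bibitem{Holenstein} T.~Holenstein, ``Parallel repetition: Simplifications and the no-signaling case,'' in \emph{Proc. ACM STOC}, 2007.

\bibitem{BR} M.~Braverman and A.~Rao, ``Information equals amortized communication,'' in \emph{Proc. IEEE FOCS}, 2011.

\bibitem{EGK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
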